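# An exact threshold for multidegrees of tame automorphisms of $\mathbb C^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the triples $d_1\le d_2\le d_3$ that belong to $\operatorname{mdeg}(\operatorname{Tame}(\mathbb C^3))$. We give an explicit necessary and sufficient condition, valid whenever $d_2\ge d_1^3/4$. For every fixed $d_1$, prime or not, our results decide all but finitely many triples. For $d_1\le 7$ no restriction on $d_2$ is needed, so the triples $(4,d_2,d_3)$ and $(6,d_2,d_3)$ are completely described. The condition involves a threshold for $d_3$ defined by reversing digits in a mixed base. The exponent $3$ in the hypothesis cannot be lowered.

## 0. Introduction

The multidegree of a polynomial map is the sequence of degrees of its components. Put $\langle a,b\rangle=a\mathbb N+b\mathbb N$, where $0\in\mathbb N$, and call a triple *tame* if it lies in $\operatorname{mdeg}(\operatorname{Tame}(\mathbb C^3))$. A triple $d_1\le d_2\le d_3$ is tame whenever

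$$d_1\mid d_2\quad\text{or}\quad d_3\in\langle d_1,d_2\rangle, \tag{0.1}$$

see [3, Prop. 2.2]. Using the theory of Shestakov and Umirbaev [11], Karaś [4] showed that (0.1) is also necessary for $d_1=3$ and $d_1=5$. For $d_1=4$ he obtained a partial description, which leaves infinitely many triples undecided. Further cases in which (0.1) is necessary were found by Karaś [5], Sun and Chen [12], Li and Du [10] and Kuroda [9]. Related constraints on Poisson brackets are studied in [2].

For composite $d_1$, condition (0.1) is not necessary. Given $a<b$ with $a\nmid b$, we write throughout

$$n=\gcd(a,b),\qquad a=pn,\qquad b=qn,\qquad k=\lceil b/a\rceil,\qquad r=ka-b .$$

Zygadło [13] proved that $(a,b,d_3)$ is tame for $d_3\ge\operatorname{lcm}(a,b)-b+\max\{1,k-r\}$; another proof appears in [4]. We lower this bound and prove that the new one is exact for large $b$.

Let $N=n_1\cdots n_l$ be an ordered factorization with all $n_i\ge2$ (empty if $N=1$). Every $j\in\mathbb N$ has a unique expansion

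$$j=j_1+j_2n_1+\dots+j_ln_1\cdots n_{l-1}+j_{l+1}N,\qquad 0\le j_i<n_i\ \ (i\le l). \tag{0.2}$$

Put $\operatorname{rev}(j)=\sum_{i\le l}j_i\,n_{i+1}\cdots n_l$, and define

$$\mu_n(k)=\lfloor k/n\rfloor+\min\operatorname{rev}(k),$$

the minimum being taken over the ordered factorizations of $n$. For prime $n$ this is $\lfloor k/n\rfloor+(k\bmod n)$. Finally, let

$$e(a,b)=\max\{0,\ \mu_n(k)-r\},\qquad C(a,b)=\operatorname{lcm}(a,b)-b+e(a,b).$$

**Main Theorem.** *Let $1\le d_1\le d_2\le d_3$. The triple $(d_1,d_2,d_3)$ is tame in each of the following cases:*

1. *$d_1\mid d_2$ or $d_3\in\langle d_1,d_2\rangle$;*
2. *$d_1\nmid d_2$ and $d_3\ge C(d_1,d_2)$;*
3. *$(d_1,d_2,d_3)=(6,8,9)$.*

*If $d_1\le7$ or $d_2\ge d_1^3/4$, it is tame in no other case.*

Case 3 is the example of Shestakov and Umirbaev, recalled in [4]. The theorem does not describe the whole set of tame triples. For each $d_1\ge8$ it leaves finitely many undecided, all with $d_2<d_1^3/4$ and $d_3<C(d_1,d_2)$. The criterion does fail for some of these: Example 4.3 shows that $1/4$ cannot be replaced by a constant smaller than $1/12$.

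Sections 1 and 2 contain notation and the results we quote. Section 3 establishes degree estimates in subalgebras generated by two coordinates. The automorphisms are constructed in Section 4. The matching lower bound is proved in Section 5, and Section 6 treats degree $6$. In Section 7 we deduce the Main Theorem and spell out its first cases.

## 1. Notation and basic definitions

We work in $\mathbb C[x,y,z]$ and write $\bar f$ for the leading form of $f$. The Poisson bracket $[f,g]$ is identified with $df\wedge dg$. Its degree $\delta(f,g)$ is $2$ plus the largest degree of a $2\times2$ Jacobian minor of $(f,g)$. We have $\delta(f,g)\le\deg f+\deg g$, with equality exactly when $\bar f,\bar g$ are algebraically independent.

A *tame pair* consists of two components of a tame automorphism. A tame pair $(t,u)$ is *reduced* if $\bar t\notin\mathbb C[\bar u]$ and $\bar u\notin\mathbb C[\bar t]$. It is *cuspidal* if, in addition, $\bar t,\bar u$ are algebraically dependent. In that case they are, up to constants, powers of one form, and neither degree divides the other.

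A polynomial $v$ is *minimal over* a subalgebra $B$ if $\deg(v-\psi)\ge\deg v$ for all $\psi\in B$. Thus an automorphism admits an elementary reduction when some component is not minimal over the algebra generated by the other two.

For a reduced pair $(t,u)$ we always put $\tau=\deg t$ and $\upsilon=\deg u$. We write $\deg_0$ for the weighted degree on $\mathbb C(t,u)$ in which the variables $t,u$ have weights $\tau,\upsilon$, and $\varphi^0$ for the corresponding top form of $\varphi$.

Let $K$ be the field of series $\sum_{i\le d}\varphi_i$, where $\varphi_i$ is a homogeneous rational function of degree $i$ in $x,y,z$. Degrees, leading forms and partial derivatives extend to $K$. The symbol $O(E)$ stands for elements of $K$ of degree at most $E$.

## 2. Main tools

### 2.1. The Poisson bracket

For a cuspidal pair $(t,u)$ put

$$L=\operatorname{lcm}(\tau,\upsilon),\qquad \Delta=L-\tau-\upsilon+\delta(t,u),\qquad \lambda=\Delta/L .$$

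For a reduced pair that is not cuspidal, put $\lambda=1$. In both cases $\Lambda=\lambda\tau\upsilon$ is a positive integer.

We use the Shestakov–Umirbaev inequality in Kuroda's form.

**Theorem 2.1** ([6, Thm. 2.1]). *Let $(t,u)$ be cuspidal and $0\ne\varphi\in\mathbb C[t,u]$. Let $j$ be the multiplicity in $\varphi^0$ of the binomial $u^{L/\upsilon}-ct^{L/\tau}$ that vanishes at $(\bar t,\bar u)$. Then $\deg\varphi\ge\deg_0\varphi-j(L-\Delta)$.*

If $j=0$, or if $\bar t,\bar u$ are independent, then $\bar\varphi=\varphi^0(\bar t,\bar u)$. If $j\ge1$, then $\deg\varphi\ge j\Delta$. Since $jL\le\upsilon\deg_u\varphi^0$, every reduced pair satisfies

$$\deg\varphi\ \ge\ \deg_0\varphi-(1-\lambda)\upsilon\deg_u\varphi^0\ \ge\ \lambda\deg_0\varphi. \tag{2.1}$$

The first assertion of the next lemma is due to Sun and Chen [12]. For degrees $(4,6)$ the second is due to Karaś [5].

**Lemma 2.2.** *A cuspidal pair has $\delta(t,u)\ge3$. If $\tau,\upsilon\ge3$, then $\delta(t,u)\ge4$.*

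*Proof.* Nonconstant elements of $\mathbb C[t,u]$ have degree at least $\min\{\tau,\upsilon,\Delta\}$, where $\tau,\upsilon\ge2$ and $\Delta\ge3$. Complete the pair to an automorphism $(t,u,v)$. The derivation $D=\partial/\partial v$ is locally nilpotent with kernel $\mathbb C[t,u]$, and its coefficients have degree at most $\delta(t,u)-2$.

If $\delta(t,u)=2$, then $D$ kills a linear form, which is impossible. If $\delta(t,u)=3$, then $D$ preserves the space of polynomials of degree at most $1$, so $D^4=0$ on it. Hence $D^7=0$ on the invariant ten-dimensional space of polynomials of degree at most $2$. The kernel there has dimension at least $2$, so $\min\{\tau,\upsilon\}=2$. ∎

**Corollary 2.3.** *Let $(t,u)$ be a reduced pair.*

*(a) $\Lambda\ge\tau+\upsilon-1$.*

*(b) If $a\ge4$ and $\min\{\tau,\upsilon\}\le a$, then $\lambda\ge(a+8)/(6a)$.*

*(c) Suppose $\varphi\in\mathbb C[t,u]$, $\bar\varphi\notin\mathbb C[\bar t,\bar u]$ and $\deg\varphi\le\max\{\tau,\upsilon\}$. Then $\{\tau,\upsilon\}=\{2\nu,\sigma\nu\}$ with $\nu\ge2$ and $\sigma\ge3$ odd, and $\deg\varphi\ge(\sigma-2)\nu+4$.*

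*Proof.* Only cuspidal pairs need an argument. By symmetry, let $\tau=\beta\nu<\upsilon=\sigma\nu$ with $\beta,\sigma\ge2$ coprime. Then $\Lambda=\nu\Delta$.

(a) We have $\beta\sigma-\beta-\sigma+4\ge\beta+\sigma$. By Lemma 2.2, $\Delta\ge\beta+\sigma-1$ if $\nu=1$, and $\Delta\ge\beta+\sigma$ otherwise.

(b) We have $\lambda\ge\frac12-(\tau-\delta(t,u))/L$. This is at least $\frac12$ if $\tau\le4$. Otherwise it is at least $\frac12-\frac{\tau-4}{3\tau}\ge\frac{a+8}{6a}$.

(c) The inequalities $\Delta\le\deg\varphi\le\upsilon$ force $L=2\upsilon$, so $\beta=2$. They then give $2\nu\ge\delta(t,u)\ge3$. Hence $\nu\ge2$ and $\delta(t,u)\ge4$. ∎

### 2.2. Shestakov–Umirbaev reductions

**Theorem 2.4** ([11]; in this form [8, Thm. 2.1 and Thm. 4.2 (P5), (P7)]). *Let $(f_1,f_2,f_3)$ be a nonaffine tame automorphism with no elementary reduction. After a permutation of the components there are constants $c_i$ such that*

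$$\tilde f_1=f_1+c_1f_3^2+c_2f_3,\qquad \tilde f_2=f_2+c_3f_3$$

*form a cuspidal pair of degrees $(\sigma\nu,2\nu)$, with $\sigma\ge3$ odd, and:*

- *$f_3$ is not minimal over $\mathbb C[\tilde f_1,\tilde f_2]$, but $\bar f_3$ is not a polynomial in the leading forms of $\tilde f_1,\tilde f_2$;*
- *$\deg f_2=2\nu<\deg f_1$ and $\deg f_3\le\deg f_1\le\sigma\nu$;*
- *if $\deg f_1<\sigma\nu$, then $\sigma=3$ and $\deg f_3=3\nu/2$.*

In this situation Corollary 2.3(c) gives

$$\nu\ge2,\qquad \deg f_3\ge(\sigma-2)\nu+4. \tag{2.2}$$

**Lemma 2.5.** *Let $(t,u,v)$ be tame and nonaffine, with $(t,u)$ reduced and $v$ minimal over $\mathbb C[t,u]$. Suppose $\deg v\ge\max\{\tau,\upsilon\}$. Then there are $\nu\ge2$ and an odd $\sigma\ge3$ such that one of $\tau,\upsilon$ is $2\nu$, the other is at least $(\sigma-2)\nu+4$, and $\deg v\le\sigma\nu$.*

*Proof.* Suppose there is an elementary reduction, say of $t$. The pair $(u,v)$ is reduced. If $\bar t\in\mathbb C[\bar u,\bar v]$, then $\bar t=c\bar v+c'\bar u^j$ for degree reasons, contradicting either reducedness or minimality. So Corollary 2.3(c) applies to $(u,v)$ and gives the claim.

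Otherwise apply Theorem 2.4. As $v$ has the largest degree, $v\ne f_2$, and the claim follows from (2.2). ∎

Consequently, for every nonaffine tame $(t,u,v)$ with $(t,u)$ reduced and $v$ minimal,

$$\deg v\le\max\{\tau-1,\ \upsilon-1,\ \tau+\upsilon-4\}\le\Lambda-1. \tag{2.3}$$

Moreover, $\deg v\le6$ if $\tau,\upsilon\le6$.

## 3. Some useful results

### 3.1. Towers

A *tower* is a sequence $u_0,\dots,u_{l+1}$, with $l\ge0$, such that $(u_0,u_1)$ is a tame pair and

$$u_{i-1}=\theta_i(u_i)+u_{i+1},\qquad \deg u_{i+1}<\deg u_{i-1}\qquad(1\le i\le l),$$

where $\theta_i$ is a polynomial in one variable of degree $n_i\ge2$. Any two consecutive members generate the same algebra. The tower is *complete* if its last pair $(t,u)=(u_l,u_{l+1})$ is reduced. In that case, for $i\le l$, the top form $u_i^0$ is a constant times $t^{n_{i+1}\cdots n_l}$.

Every tame pair $(f,h)$ with $\bar h\notin\mathbb C[\bar f]$ begins a complete tower. Indeed, as long as $\bar u_{i-1}\in\mathbb C[\bar u_i]$, subtract from $u_{i-1}$ a polynomial in $u_i$ so that the leading form of the remainder is not in $\mathbb C[\bar u_i]$.

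Given a tower, put $T=u_0$, $U=u_1$, $m=\deg T$ and $N=n_1\cdots n_l$. Using the digits in (0.2), set

$$W_j=u_1^{j_1}\cdots u_{l+1}^{j_{l+1}} .$$

Expansions in such monomials go back to Abhyankar and Moh [1].

Fix an integer $P\ge2$ with $\deg U<Pm$. Let $w$ be the weight on $\mathbb C[T^{\pm1},U]$ with $w(T)=1$ and $w(U)=P$. By induction along the tower, the top $w$-form of $W_j\in\mathbb C[T,U]$ is a nonzero constant times $U^j$. Hence the elements $T^iW_j$ form a basis of $\mathbb C[T^{\pm1},U]$, and those with $i\ge0$ form a basis of $\mathbb C[T,U]$. The weight of an element is the largest $i+Pj$ occurring in its expansion.

If the tower is complete, the forms $(T^iW_j)^0$ are, up to constants, the monomials $t^{iN+\operatorname{rev}(j)}u^{\lfloor j/N\rfloor}$. These are pairwise distinct, so the same basis also computes $\deg_0$.

**Lemma 3.1.** *Let the tower be complete. Suppose $T^iW_j$ occurs in $\Phi\in\mathbb C[T^{\pm1},U]$, with $i+Pj=w(\Phi)$. Then*

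$$\deg\Phi\ \ge\ im+\tau\operatorname{rev}(j)+\lambda\upsilon\lfloor j/N\rfloor\ \ge\ im+\Lambda j/m .$$

*If $i\ge0$, then $\deg\Phi\ge\Lambda w(\Phi)/(Pm)$.*

*Proof.* All of $u_1,\dots,u_{l+1}$ have degree less than $Pm$, so $\deg W_{j'+1}-\deg W_{j'}<Pm$ for every $j'$. If $T^{i'}W_{j'}$ occurs in $\Phi$ with $j'>j$, then $i'-i\le-P(j'-j)$. Such a term therefore has smaller degree than $T^iW_j$. It follows that $\deg_u\Phi^0\le\lfloor j/N\rfloor$. Also

$$\deg_0\Phi\ge im+\tau\operatorname{rev}(j)+\upsilon\lfloor j/N\rfloor .$$

Applying (2.1) to $\Phi$ times a large power of $T$ gives the first inequality.

For the second, note that $\Lambda j/m=\lambda\upsilon j/N$. A unit in any of the first $l$ digits of $j$ contributes at most $\upsilon/n_l<\tau$ to this number, and at least $\tau$ to $\tau\operatorname{rev}(j)$. The last assertion follows from $\Lambda\le\tau\upsilon\le Pm^2$. ∎

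### 3.2. The degree of a derivative

Let $(f,h)$ be a tame pair with $\deg f=a$ and $\bar h\notin\mathbb C[\bar f]$. Extend it to a complete tower ending in $(t,u)$. Let $\psi\in\mathbb C[f,h]$ have degree $M$, with $\bar\psi\notin\mathbb C[\bar f]$, and put $\chi=\partial\psi/\partial h$. Up to a nonzero constant, $\chi$ is the Jacobian of $(f,\psi)$ with respect to any two consecutive members of the tower.

Call $\psi$ *special* if $\psi^0\in\mathbb C[t]$. Then $\tau\mid M$ and $a\nmid M$; in particular $(f,h)$ is not reduced.

For special $\psi$, let $T$ be the first member of the tower whose degree $m$ divides $M$. Let $U$ be its successor, and let $a'=Pm$ be the degree of its predecessor. Put $Q=M/m$. Then

$$a'\mid a,\qquad m\mid\gcd(a,M),\qquad P\nmid Q .$$

We apply the notation of §3.1 to the part of the tower beginning with $T,U$. The top $w$-form of $f$ is a constant times $(T^P+c'U)^{a/a'}$, where $c'\ne0$.

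**Lemma 3.2.** *(a) If $\psi$ is not special, then $\deg_0\chi\ge a-\tau+M-\upsilon$.*

*(b) If $\psi$ is special, then $w(\chi)\ge Q-1$, and hence $\deg\chi\ge\Lambda(Q-1)/a'$.*

*Proof.* (a) The form $f^0$ is a constant times a power of $t$, and $\psi^0$ involves $u$. Their Jacobian is nonzero, so $\deg_0\chi=a+\deg_0\psi-\tau-\upsilon$.

(b) The expansion of $\psi$ contains $T^Q$ and no higher pure power of $T$. Thus $w(\psi)\ge Q$. Since $P\nmid Q$, the top $w$-form of $\psi$ is not a constant times a power of $T^P+c'U$. Its Jacobian with the top $w$-form of $f$ is therefore nonzero, and

$$w(\chi)=w(f)+w(\psi)-1-P\ge Q-1 .$$

Now use Lemma 3.1. ∎

## 4. Existence of automorphisms

Like Zygadło [13], we approximate a fractional power of the first component by a polynomial. The gain comes from building that component on a tower.

**Lemma 4.1.** *Let $T,U$ begin a tower, with $p\ge2$ and $\deg U<p\deg T$. Put $f=T^p+U$ and $s=T(1+U/T^p)^{1/p}\in K$. Suppose that $\deg T^iW_j\le E$ whenever $i+pj\le q$ and either $i\le-p$ or $i<0=j$. Set*

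$$V_d=\mathbb C[T,U]+O(E)+\mathbb Cs+\dots+\mathbb Cs^d .$$

*Then $T^iW_j\in\mathbb C^*s^d+V_{d-1}$ whenever $-p<i<0$, $j\ge1$ and $d=i+pj\le q$.*

*Proof.* Use the weight with $P=p$ and argue by induction on $d$. By the hypothesis and the induction assumption, all basis elements of weight less than $d$ lie in $V_{d-1}$. In

$$s^d=\sum_{j'\ge0}\binom{d/p}{j'}T^{d-pj'}U^{j'}$$

the degrees tend to $-\infty$, so the sum is finite modulo $O(E)$. Modulo $V_{d-1}$, its $j'$-th term is a nonzero multiple of $T^{d-pj'}W_{j'}$, because $p\nmid d$. This element is a polynomial for $j'<j$, and is $O(E)$ for $j'>j$. ∎

**Theorem 4.2.** *If $a<b$, $a\nmid b$ and $d_3\ge C(a,b)$, then $(a,b,d_3)$ is tame.*

*Proof.* Choose a factorization $n=n_1\cdots n_l$ attaining $\mu_n(k)$. Define a tower by

$$u_{l+1}=y,\qquad u_l=z,\qquad u_{i-1}=u_i^{n_i}+u_{i+1}.$$

Then $\deg T=n$, $\deg W_j=\operatorname{rev}(j)+\lfloor j/n\rfloor$ and $\mathbb C[T,U]=\mathbb C[y,z]$.

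We check the hypothesis of Lemma 4.1 for $E=e(a,b)$. The case $i<0=j$ is clear. If $i\le-p$, write $i=-r/n-i'$ with $i'\ge1$. Then $i+pj\le q$ gives $j\le k+i'-1$, so

$$\deg T^iW_j\le-r-i'n+(n-1)+\lfloor k/n\rfloor+i'-1<\lfloor k/n\rfloor-r\le E .$$

The element $T^{-r/n}W_k$ has weight $q$ and degree $\mu_n(k)-r\le E$. The lemma therefore gives $s^q\in V_{q-1}$. That is, there are a monic polynomial $G$ of degree $q$ and $\psi\in\mathbb C[y,z]$ with $G(s)-\psi=O(E)$.

The value $d_3=(p-1)b$ is covered by (0.1). Any other $d_3\ge C(a,b)$ can be written as

$$d_3=(p-1)b+e'+ja,\qquad j\ge0,\qquad \max\{1,E\}\le e'<\max\{1,E\}+a .$$

Here $e'<b$, since $\max\{1,E\}\le k-1\le b-a$. For a suitable constant $c$, the polynomial $g=x+\psi+cy^{e'}$ satisfies $\deg(g-G(s))=e'$. So $\deg g=b$, and $(f,g,T)$ is tame.

The product $\varphi=\prod_{\zeta^p=1}(g-G(\zeta s))$ lies in $\mathbb C[f,g]$. Since $\gcd(p,q)=1$, its factors with $\zeta\ne1$ have degree $b$. Hence $(f,g,T+f^j\varphi)$ has multidegree $(a,b,d_3)$. ∎

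For instance, the triples $(4,14,15)$, $(6,27,28)$, $(8,44,45),\dots$ left open in [13] are all tame. They have $r=n$ and $k=n+2$, so $e(a,b)=0$.

The next example uses a cancellation with the third variable, as do the examples of reductions of type I in [7, 11].

**Example 4.3.** Let $J\ge2$, $n=3J+2$, $k=nJ$, $p=2$, $q=2k-1$ and $b=qn$. Take the tower $T=z^n+Y$, $U=z$, $u_2=Y$, where $Y=y+xz^2$.

If $i=-1-i'\le-2$ and $i+2j\le q$, then

$$\deg T^iW_j\le-1-i'n+3J+3(i'-1)\le-3 .$$

So Lemma 4.1 applies with $E=-2$. Since $\deg T^{-1}W_k=-2$, it gives $s^q\in V_{q-1}$. It also gives $T^{-1}W_{2n-2}=z^{n-2}Y/T\in V_{q-1}$. Hence

$$G(s)-\psi=z^{n-2}Y/T+O(-2)$$

for some monic $G$ of degree $q$ and some $\psi\in\mathbb C[Y,z]$. For $g=x+\psi$, the difference

$$g-G(s)=\frac{xY-yz^{n-2}}{T}+O(-2)$$

has degree $-1$. Adding $(g-G(s))(g-G(-s))$ to the last component of $(f,g,T)$ shows that $(2n,b-1,b)$ is tame.

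This triple satisfies none of the three conditions of the Main Theorem: (0.1) fails, and $C(2n,b-1)\ge(n-1)(b-1)>b$. As $J\to\infty$, the ratio $(b-1)/(2n)^3$ tends to $1/12$.

## 5. The case of a large second degree

Let $(f,g)$ be a cuspidal pair of degrees $a<b$, with $n\ge2$. The form $\bar f$ is a $p$-th power, so there is $s\in K$ with $s^p=f$, and $\bar g\in\mathbb C^*\bar s^{\,q}$. Define

$$\varepsilon=\inf\{\deg(g-G(s)) : G\in\mathbb C((S^{-1}))\}.$$

Since $[f,g]=[f,g-G(s)]$, we have

$$\varepsilon\ge\delta(f,g)-a. \tag{5.1}$$

This section is devoted to the following result.

**Theorem 5.1.** *We have $\varepsilon\ge e(a,b)$, provided that*

$$k\ge nr\qquad\text{and}\qquad b\ge27a-122. \tag{H}$$

### 5.1. Reductions that fix $f$

A *state* is a pair $(g_i,h_i)$ such that $(f,g_i,h_i)$ is tame, $\bar g_i\notin\mathbb C[\bar f]$, and $h_i$ is minimal over $\mathbb C[f,g_i]$. Its *size* is $M_i=\max\{\deg g_i,\deg h_i\}$. Put

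$$A=\max\{2a-4,\ 3a-12\}.$$

**Lemma 5.2.** *Suppose $M_i>A$, or $a=6$ and $M_i>6$. Then $\mathbb Cg_i+\mathbb Ch_i$ has a basis $g',h$, with $h\notin\mathbb Cg_i$ and $\bar g',\bar h\notin\mathbb C[\bar f]$, such that*

$$g'=v+\psi,\qquad \psi\in\mathbb C[f,h],\qquad \deg v<\deg g',$$

*where $v$ is minimal over $\mathbb C[f,h]$ and $\chi=\partial\psi/\partial h$ is nonconstant. Moreover, either*

*(a) $(g',h)=(g_i,h_i)$, or*

*(b) $\deg h=M_i$ and $\deg g'=\min\{\deg g_i,\deg h_i\}$.*

*Proof.* If $g_i$ is not minimal over $\mathbb C[f,h_i]$, choose (a). Assume now that it is minimal.

If one of $g_i,h_i$ has degree at most $a$, the complete tower that it begins with $f$ has $\tau,\upsilon\le a$. Lemma 2.5 then gives $M_i\le2a-4$, and $M_i\le6$ when $a=6$. So both degrees exceed $a$.

Suppose that $f$ is not minimal over $\mathbb C[g_i,h_i]$, or that Theorem 2.4 applies with $f=f_3$. By Corollary 2.3(c) or (2.2), $(\sigma-2)\nu+4\le a<2\nu$. Then $\sigma=3$ and $M_i\le3\nu\le3a-12$, which is excluded.

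Thus Theorem 2.4 applies with $f=f_2$. As $\deg f_3>2\nu$, we have $c_3=0$ and $\deg f_1=\sigma\nu$. By (2.2), $2\deg f_3>\sigma\nu$, so $c_1=0$. The minimality of $f_3$ gives $c_2\ne0$. Taking $h=\tilde f_1$ and $g'=f_3$ yields (b).

If $\chi$ were constant, then $\bar g'\in\mathbb C\bar h+\mathbb C[\bar f]$. In case (a) this contradicts the minimality of $h_i$, and in case (b) it contradicts Theorem 2.4. ∎

We call the passage to the state $(g_{i+1},h_{i+1})=(h,v)$ a *step*. A step lowers the sum of the two degrees and does not increase the size.

Start from a state $(g_0,h_0)$ with $g_0=g$. Let $D=\partial/\partial h_0$ in the coordinates $(f,g,h_0)$, and put $\eta_i=\deg Dh_i$. Since $Dv=Dg'-\chi\,Dh$, induction gives

$$\eta_0=0,\qquad \deg Dg_i<\eta_i=\deg Dg_{i+1},\qquad \eta_{i+1}=\eta_i+\deg\chi. \tag{5.2}$$

The coefficients of $D$ have degree at most $\delta(f,g)-2$. By (5.1), every nonzero polynomial $\varphi$ therefore satisfies

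$$\varepsilon\ge\deg D\varphi-\deg\varphi+3-a. \tag{5.3}$$

### 5.2. A special first step

Suppose that $\psi$ is special in the first step. Then $\deg h<a$, so the step has type (a) and $g=v+\psi$. Use the notation of §3.2 with $M=b$, and put

$$k'=\lceil b/a'\rceil\ge k,\qquad r'=k'a'-b\le r .$$

Let $G$ satisfy $\deg(g-G(s))<b$, so that its leading term has degree $q$. Write $f=cT^{a/m}(1+Z)$, where $Z\in\mathbb C[T^{\pm1},U]$, $w(Z)\le0$ and $\deg Z<0$. Up to a constant, $s^j=T^{jn/m}(1+Z)^{j/p}$.

Drop the negative powers of $s$ from $G(s)$, and truncate the binomial series at a sufficiently high order. This gives $\Gamma\in\mathbb C[T^{\pm1},U]$ with $G(s)=\Gamma+O(-1)$ and $w(\Gamma)=Q$. Up to a nonzero constant, its top $w$-form agrees with $T^Q(1+c'U/T^P)^{Q/P}$ at least through order $k'$ in $U$. Since $P\nmid Q$, it contains the monomial $T^{Q-Pk'}U^{k'}$, and $Q-Pk'=-r'/m<0$.

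Put $\Phi=\Gamma-\psi$, so that

$$g-G(s)=v-\Phi+O(-1). \tag{5.4}$$

If $w(\psi)\le Q$, then $w(\Phi)=Q$ and $T^{Q-Pk'}W_{k'}$ occurs in $\Phi$. Lemma 3.1 gives

$$\deg\Phi\ \ge\ \tau\operatorname{rev}(k')+\lambda\upsilon\lfloor k'/N\rfloor-r'\ \ge\ \Lambda k'/m-r'. \tag{5.5}$$

If $w(\psi)>Q$, the terms of top weight in $\Phi$ have $i\ge0$, and Lemma 3.1 gives

$$\deg\Phi>\Lambda b/(a'm). \tag{5.6}$$

**Lemma 5.3.** *If the first step is special and $k\ge nr$, then $\varepsilon\ge e(a,b)$.*

*Proof.* Here $e(a,b)=\mu_n(k)-r$. The factorization of $n$ with one factor gives $\mu_n(k)\le\lfloor k/n\rfloor+(k\bmod n)$. Since $r\ge n\ge2$ and $k\ge n^2$, it follows that

$$e(a,b)\le\Big\lceil\frac b{an}\Big\rceil-2,\qquad \mu_n(k)\le\frac{k+(n-1)^2}{n}\le\frac{2(k-1)}n<\frac{2b}{an}. \tag{5.7}$$

We first show that $\deg\Phi\ge e(a,b)$. Under (5.6) this follows from (5.7). Under (5.5), suppose that $\Lambda=1$, $a'=a$ and $m=n$. Then $\tau=\upsilon=\lambda=1$ and $N=n$, and the claim follows from the definition of $\mu_n(k)$. In every other case, since $a'm\mid an$, we have $\Lambda k'/m\ge2b/(an)>\mu_n(k)$.

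Next, the leading forms of $v$ and $\Phi$ differ. If $(t,u,v)$ is affine, then $\bar v\notin\mathbb C(\bar t,\bar u)$, whereas $\bar\Phi$ lies in this field. Otherwise (2.3) gives $1\le\deg v\le\Lambda-1$. But (5.5) gives $\deg\Phi\ge(\Lambda-1)r$, and (5.6) gives $\deg\Phi>\Lambda$, so $\deg\Phi>\deg v$.

Thus $\deg(v-\Phi)\ge e(a,b)\ge0$, and (5.4) completes the proof. ∎

### 5.3. Proof of Theorem 5.1

If $n=2$ and $k=4$, then (H) forces $(a,b)=(4,14)$. Here $e(a,b)=0$, and (5.1) and Lemma 2.2 suffice. In all other cases $k\ge2n+1$, so $b>2an$.

By Lemma 5.3 we may assume that the first step is not special. By (5.3) and (5.7), it is enough to find $\varphi$ with

$$\deg D\varphi-\deg\varphi\ \ge\ a-5+\frac b{an}. \tag{5.8}$$

Put $\kappa=(a+8)/(6a)$. Call a step *ordinary* if $(f,h)$ is reduced. For an ordinary step, Lemma 3.2(a), inequality (2.1) and Corollary 2.3(b) give $\deg\chi\ge\kappa(\deg g'-\deg h)$. If $\deg g'\le\deg h$, the size does not change. In either case

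$$\deg\chi\ge\kappa(M_i-M_{i+1}).$$

Perform ordinary steps until reaching a state whose size is at most $A$, or whose step is not ordinary. Write $M=M_i$ and $\eta=\eta_i$ for this final state. By (5.2),

$$\eta\ge\kappa(b-M). \tag{5.9}$$

If $M>A$, then $\psi,\chi,v,t,u$ will refer to the step at the final state. That step has $\deg h<a$, so it has type (a) and $\deg g_i=M$. Also $\tau\le a/2$ and $\upsilon<a$.

*Case 1: $M\le A$, or $\psi$ is not special.* If $M\le A$, take $\varphi=h_i$. Otherwise take $\varphi=v$; then $\deg\chi\ge\kappa(M-\upsilon)$ by Lemma 3.2(a), and $\upsilon,\deg v\le A$. In both situations

$$\deg D\varphi-\deg\varphi\ge\kappa(b-A)-A .$$

Since $n\ge2$, inequality (5.8) follows once

$$(a+5)b\ge6a(a-5)+(7a+8)A .$$

Recall that $a$ is composite. For $a=4$ the condition reads $9b\ge120$, and (H) gives $b\ge14$. For $a=6$ it reads $11b\ge436$, and (H) gives $b\ge40$. For $a\ge8$ the right side is $27a^2-90a-96\le(a+5)(27a-122)$.

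*Case 2: $\psi$ is special and $\eta\ge\kappa b/2$.* Up to a constant, $Du=(\partial f/\partial t)\,Dh$, and $\deg(\partial f/\partial t)=a-\tau$. Hence

$$\deg Du-\deg u=\eta+a-\tau-\upsilon\ge\frac{\kappa b}2+1-\frac a2 .$$

This gives (5.8) once $(a+2)b\ge18a(a-4)$. That inequality is trivial for $a=4$. For $a\ge6$ it follows from $b\ge27a-122\ge18(a-4)$.

*Case 3: $\psi$ is special and $\eta<\kappa b/2$.* By (5.9), $M>b/2>an$.

Call an ordinary step *linear* if the polynomial it subtracts has the form $\alpha(f)h+\beta(f)$. Then $\alpha$ is nonconstant. The leading forms of the two summands cannot cancel, because $\bar h\notin\mathbb C[\bar f]$. So $\deg g'>\deg h$, and a state $(g_j,h_j)$ with a linear step has $M_j=\deg g_j$. The same equality holds at the final state.

Suppose some step before the final state is not linear, and consider the last such step. Its polynomial $h$ is the first entry of the next state, so $\deg h\ge M>b/2$. The derivative of the subtracted polynomial involves $h$. By (2.1) and (5.2), this step alone contributes more than $\kappa b/2$ to $\eta$, a contradiction.

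Thus all these steps are linear, and there is at least one. Since $a\nmid b$, induction shows that each satisfies $\deg g_j=\deg\alpha(f)+\deg g_{j+1}$. Therefore $\eta=b-M=Ja$ for some $J\ge1$, and $\gcd(a,M)=n$.

Put $\xi=(M/n-1)/a\ge1$. Lemma 3.2(b) gives $\deg\chi\ge\Lambda\xi$. We also have $\deg v\le\Lambda$, by (2.3) or trivially in the affine case. Hence

$$\deg Dv-\deg v\ \ge\ Ja+\xi-1\ =\ J\Big(a-\frac1n\Big)+\frac b{an}-\frac1a-1\ \ge\ a-3+\frac b{an}.$$

This proves (5.8), and with it Theorem 5.1. ∎

## 6. The case $a=6$

We keep the notation of Section 5. We use the fact that $(3,4,5)$ and $(4,5,6)$ are not tame [3, 5].

**Theorem 6.1.** *If $a=6$ and $\varepsilon<0$, then $b=9$ and $\varepsilon=-1$.*

*Proof.* Fix $G$ with $\deg(g-G(s))=\varepsilon$. By (5.1) and (5.3), $\delta(f,g)\le5$ and $\deg D\varphi\le\deg\varphi+2$ for all $\varphi$.

By Lemma 5.2, we can perform steps until we meet one with $\deg h\le6$. Each earlier step has $\deg\chi\ge6$, since a cuspidal pair of degrees $6$ and $\deg h>6$ has $\Delta\ge7$.

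Suppose there were an earlier step. Then $\deg Dh\ge6$ in the step we have reached, so $\deg h\ge4$. The pair $(f,h)$ would be reduced, giving $\deg\chi\ge4$ and $\deg Dv\ge10$. This is impossible, since $\deg v\le6$.

So the first step has $\deg h\le6$. We have $g=v+\psi$, $\tau\mid6$ and $\upsilon,\deg v\le6$. The Jacobian of $(f,g-G(s),h)$ is a nonzero constant, and $[f,h]$ is proportional to $[t,u]$. Hence

$$\varepsilon\ge3-\delta(t,u),\qquad\text{so}\qquad \tau+\upsilon\ge\delta(t,u)\ge4. \tag{6.1}$$

*Case 1: $\bar t,\bar u$ are algebraically independent.* The form $\bar g=\psi^0(\bar t,\bar u)$ is algebraic over $\mathbb C(\bar t)$. So $\psi$ is special, and §5.2 applies with $\tau\le m\le3$. If $T\ne t$, then $\tau=1$ and $\upsilon<m$, contrary to (6.1). Thus $(T,U)=(t,u)$.

By (5.4), $\bar v=\Phi^0(\bar t,\bar u)$. Since $v$ is minimal, $\Phi^0\in\mathbb C[t^{\pm1},u]$ has a pole along $t=0$. Under (5.6) we have $\deg v>\upsilon$. Under (5.5) we have

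$$\deg v\ge k'\upsilon-r'\ge2\upsilon-4,$$

and the first inequality is strict unless $\deg_u\Phi^0\ge2$. As $\deg v<\max\{\tau,\upsilon\}$ by Lemma 2.5, all three degrees are at most $3$.

By (2.2), the triple $(t,u,v)$ has an elementary reduction. Cuspidal pairs have $\Delta\ge4$, so one of $\bar t,\bar u$ is a polynomial in the other two leading forms. An identity $t=\Pi(u,\Phi^0)$ is impossible because of the pole. An identity $u=\Pi(t,\Phi^0)$ forces $\Phi^0=(u-\Pi_0(t))/\Pi_1(t)$ with $\Pi_1$ nonconstant, and so $\deg v\le\upsilon-\tau$. This excludes (5.6) and gives $2\upsilon-4<\upsilon-\tau$, contrary to (6.1).

*Case 2: $(t,u)$ is cuspidal.* Then $(\tau,\upsilon)$ is one of

$$(2,3),\ (2,5),\ (3,2),\ (3,4),\ (3,5),\ (6,4),\ (6,5),$$

and in each case $\Delta>\upsilon$.

We claim that $\bar v$ is algebraic over $\mathbb C(\bar t)$. Otherwise $(t,u,v)$ has no elementary reduction, so Theorem 2.4 applies, necessarily with degrees $(6,4,6)$. Then $\tilde f_2=f_2=u$, and the leading form of $\tilde f_1$ is proportional to $\bar t$. This forces $f_3=v$ and $\tilde f_1=t$, contradicting the minimality of $v$.

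It follows that $\deg v\notin\langle\tau,\upsilon\rangle$, and Lemma 2.5 gives $\deg v<\max\{\tau,\upsilon\}$. In the identity $[f,g]=[f,v]+\chi[f,h]$, the last term has degree at least $6$, so the leading parts on the right cancel. Therefore

$$\deg\chi+\delta(t,u)=\delta(f,v)\le5+\deg v. \tag{6.2}$$

We have $\deg_0\chi\ge\upsilon$. For $\tau=6$ this holds because $\chi$ is nonconstant. For $\tau\le3$ and $\psi$ not special, Lemma 3.2(a) gives $\deg_0\chi\ge6$. For special $\psi$ we have $T=t$ and $w(\chi)\ge Q-1\ge P=6/\tau$, so $\chi$ involves $u$ or has $\deg_0\chi\ge6$.

As $\Delta>\upsilon$, we obtain $\deg\chi\ge\upsilon$. By (6.1) and (6.2), $\deg v\ge\upsilon-1$. The remaining possibilities for $(\tau,\upsilon,\deg v)$ are

$$(3,5,4),\quad(6,4,5),\quad(6,5,4),\quad(6,4,3),\quad(3,2,1).$$

The first three are not tame. In the fourth, (6.2) gives $\delta(f,v)=8$. Choose $c$ with $\deg(f-cv^2)\le5$. Since $\delta(f-cv^2,v)=8$, this degree equals $5$. Then $(v,u,f-cv^2)$ is tame of multidegree $(3,4,5)$, which is impossible.

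In the last case, (6.2) gives $\deg\chi=2$ and $\delta(t,u)=4$. So $\varepsilon=-1$ by (6.1). Also $\deg_0\chi=2$, so $\psi$ is special and $2=w(\chi)\ge b/3-1$. Hence $b=9$. ∎

## 7. The description of tame multidegrees

### 7.1. Proof of the Main Theorem

**Proposition 7.1.** *Let $(f,g)$ be a tame pair of degrees $a<b$, with $a\nmid b$. Assume that $a\le7$ or that (H) holds. If $0\ne\varphi\in\mathbb C[f,g]$ and $\deg\varphi\notin\langle a,b\rangle$, then either $\deg\varphi\ge C(a,b)$ or $(a,b,\deg\varphi)=(6,9,8)$.*

*Proof.* The pair is cuspidal, and the multiplicity $j$ of Theorem 2.1 is positive. If $n=1$, then $\deg\varphi\ge\Delta>(a-1)(b-1)$. By Sylvester's theorem such a number lies in $\langle a,b\rangle$. So $n\ge2$, and either $a\in\{4,6\}$ or (H) holds. Put $L=\operatorname{lcm}(a,b)$.

If $j\ge2$, Lemma 2.2 gives

$$\deg\varphi\ge2\Delta\ge(L-b)+(b-2a+8)\ge L-b+k\ge C(a,b).$$

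Here $b-2a+8\ge k$ follows from $b>(k-1)a$ when $k\ge3$, and from $a\le6$ when $k=2$.

Let $j=1$ and write $\varphi=\Pi(f,g)$. Consider

$$S^{-\deg_0\varphi/n}\,\Pi(S^p,S^qY)\in\mathbb C[[S^{-1}]][Y].$$

Modulo $S^{-1}$, it has a simple root at the constant $\bar g/\bar s^{\,q}$. By Hensel's lemma this root lifts to a root $S^{-q}G(S)$. The complementary factor has degree $0$ when evaluated at $S=s$, $Y=g/s^q$. Thus

$$\deg\varphi=\deg_0\varphi-b+\deg(g-G(s))\ge L-b+\varepsilon .$$

Under (H), Theorem 5.1 finishes the proof.

Suppose that $a\in\{4,6\}$ and that (H) fails. Then $e(a,b)\le1$. Indeed, $e(a,b)\ge2$ would give $k\ge2r+3$ for $n=2$, and $k\ge9$ for $n=3$, and either inequality implies (H).

By (5.1), Lemma 2.2 and Theorem 6.1, we have $\varepsilon\ge0$, except that $\varepsilon=-1$ is possible for $(a,b)=(6,9)$. Since $L-b\in\langle a,b\rangle$, we get $\deg\varphi\ge L-b+1\ge C(a,b)$, apart from the stated exception. ∎

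*Proof of the Main Theorem.* Sufficiency follows from (0.1), Theorem 4.2 and the Shestakov–Umirbaev example.

Conversely, let $F=(F_1,F_2,F_3)$ be tame of multidegree $(d_1,d_2,d_3)$, where $d_1\le7$ or $d_2\ge d_1^3/4$, and suppose that (0.1) fails. Then $d_1<d_2<d_3$, and none of these numbers divides another.

The inequality $b\ge a^3/4$ implies (H), because $nr\le n(a-n)\le a^2/4$ and $a^3/4\ge27a-108$. So Proposition 7.1 applies to the degrees $(d_1,d_2)$ and to the degrees $(d_1,d_3)$.

No integer $\nu$ satisfies

$$\nu+4\le d_1<2\nu,\qquad d_3\le3\nu, \tag{7.1}$$

since this would give $d_1\ge9$ and $d_2<3d_1$.

If $F$ has no elementary reduction, apply Theorem 2.4. The case $\deg f_1<\sigma\nu$ leads to (7.1) by (2.2). In the other case $(\tilde f_1,\tilde f_2,f_3)$ has the same degrees as $F$ and admits an elementary reduction. We may therefore assume that $F$ admits an elementary reduction of some $F_i$.

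- If $i=1$, Corollary 2.3(c) gives (7.1), which is impossible.
- If $i=2$, then $d_2\notin\langle d_1,d_3\rangle$ and $d_2<d_3\le C(d_1,d_3)$. Proposition 7.1 gives $(d_1,d_2,d_3)=(6,8,9)$.
- If $i=3$, Proposition 7.1 gives $d_3\ge C(d_1,d_2)$. ∎

### 7.2. Some consequences

If $\gcd(d_1,d_2)=1$, then $d_3\ge C(d_1,d_2)$ implies $d_3\in\langle d_1,d_2\rangle$. For $d_1\in\{3,5,7\}$ the criterion thus reduces to (0.1), in agreement with [4] for $d_1=3,5$. For the first two composite values it reads as follows.

**Corollary 7.2.** *Let $4\le d_2\le d_3$. Then $(4,d_2,d_3)$ is tame if and only if (0.1) holds, or*

$$d_2\equiv2\pmod4\qquad\text{and}\qquad d_3\ge d_2+\Big\lceil\frac{d_2+2}8\Big\rceil-2 .$$

In particular, the first triple $(4,d_2,d_3)$ with $d_2$ even that is not tame is $(4,26,27)$.

**Corollary 7.3.** *Let $6\le d_2\le d_3$ and $k=\lceil d_2/6\rceil$. Then $(6,d_2,d_3)$ is tame if and only if (0.1) holds, or $(d_2,d_3)=(8,9)$, or one of the following holds:*

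- *$d_2\equiv2\pmod6$ and $d_3\ge2d_2+\max\{0,\lceil k/2\rceil-4\}$;*
- *$d_2\equiv3\pmod6$ and $d_3\ge d_2+\lfloor k/3\rfloor+(k\bmod3)-3$;*
- *$d_2\equiv4\pmod6$ and $d_3\ge2d_2+\max\{0,\lceil k/2\rceil-2\}$.*
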